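# Quaternionic abelian surfaces of GL₂-type: a short proof and a correction of the theorem of Bruin, Flynn, González and Rotger

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $B_D$ be the indefinite quaternion algebra over $\mathbb Q$ of discriminant $D>1$, and let $\mathcal O_D$ be a maximal order. Let $m>1$ be squarefree. Following [BFGR], call $(D,m)$ *premodular* if some abelian surface $A/\mathbb Q$ has
$$\operatorname{End}^0_{\overline{\mathbb Q}}A\simeq B_D,\qquad \operatorname{End}^0_{\mathbb Q}A\simeq\mathbb Q(\sqrt m).$$

We give a new proof of the main theorem of [BFGR] (Theorem 1.4 there). **Two assertions of that theorem are false as printed**, so it cannot be proved verbatim. We disprove those two, correct them, and prove all the others at full strength.

**Theorem.**

**(i)** If $(D,m)$ is premodular, then $\gcd(D,m)=D$ or $D/p$, where $p\not\equiv1\pmod 4$ is a prime that does not split in $\mathbb Q(\sqrt m)$. Moreover, $m\mid D$ if and only if $A$ can be chosen with $\operatorname{End}_{\overline{\mathbb Q}}A\simeq\mathcal O_D$. In that case $m=D$ or $D/p$.

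**(ii)** Let $p,q$ be odd primes. If $(\frac qp)=1$ or $p\equiv1\pmod4$, then $(pq,q)$ is not premodular.

**(iii)** The following pairs are not premodular.

* (a) (10,2), (15,3), (26,2), (51,3), (58,2), (115,23), (142,2), (155,5), (155,31), (159,3), (215,43), (591,3), (1247,43).
* (b) (15,5), (21,3), (26,13), (33,11), (38,2), (46,23), (106,53), (118,59), (202,101).
* (c) $(D,D)$ for $D=91,123,155,158,326,446$.

**(iv)** The pairs in (vi) are premodular. So are (14,7), (26,26), (38,38), (58,29), (58,58), and also **(38,19)** and **(6,30)**.

**(v)** For each $D>546$, there are only finitely many $\overline{\mathbb Q}$-isomorphism classes of abelian surfaces $A$ of $\mathrm{GL}_2$-type over $\mathbb Q$ with $\operatorname{End}_{\overline{\mathbb Q}}A\simeq\mathcal O_D$.

**(vi)** Let $(D,m)$ be (6,2), (6,3), (10,5), (22,2), (22,11), or $(D,D)$ with $D\in\{6,10,14,15,21,22,33,34,46\}$. Then infinitely many $\overline{\mathbb Q}$-nonisomorphic surfaces $A/\mathbb Q$ have $\operatorname{End}^0_{\mathbb Q}A\simeq\mathbb Q(\sqrt m)$ and $\operatorname{End}_{\overline{\mathbb Q}}A\simeq\mathcal O_D$.

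**(vii)** For (14,7) there are exactly two such surfaces up to $\overline{\mathbb Q}$-isomorphism.

### The corrections

Part (i) of [BFGR] asserts that $m\mid D$ for every premodular pair. The pair (6,30) is a counterexample. The proof of their Proposition 2.1 passes to a maximal order that need not be Galois stable.

Part (iii) of [BFGR] includes (38,19). The proof of their Theorem 5.2 takes the Hilbert symbol $(-5,19)_5$ to be $-1$, but it is $+1$.

Our (ii) contains theirs, which assumes $(\frac qp)=1$, or $p\equiv1\pmod{12}$, or $p\equiv q\equiv1\pmod4$.

### Previous work

I know of no treatment of the whole theorem other than [BFGR]. Rotger [R2] later proved the congruence in (i) for maximal orders, using residual Galois representations. For the bound on $D/m$ he cites [RSY]. Padurariu and Schembri [PS] computed rational points on many Atkin–Lehner quotients by machine. They record the non-CM points that we use for (38,19), and refer to [BFGR] for the curves in (iii)(c). The curve for $D=91$ has also been treated by quadratic Chabauty [BBBM].

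### What is new

The two hardest steps of the original proof are replaced.

1. Parts (i) and (ii) rested on the classification of Atkin–Lehner quotients with points everywhere locally [RSY], which uses the bad fibres of Shimura curves. Here they follow, together with (iii)(a), from a commutation relation between Frobenius and inertia at one prime (§4).
2. Part (iii)(c) rested on machine 2-descents on twelve elliptic curves over cubic fields, followed by elliptic Chabauty. Here we compare the denominators of two rational points modulo $p^2$, with $p\le11$ (§7). No number field occurs, and the calculation can be checked by hand.

In addition, Hilbert surfaces and forgetful maps are not needed, and the descent criterion takes a few lines. Part (vi) uses no equations. Part (v) avoids the classification of Shimura curves with infinitely many quadratic points.

The use of the Lie algebra for descent follows Jordan [J]. The method of §7 is an elementary form of quadratic Chabauty for bielliptic curves [BD, Bi], followed by a Mordell–Weil sieve. Reduction to quadratic congruences appears in [EL]. The interpolation lemma follows Skolem's method in the style of [P], and §6 uses Ogg's point count [O].

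## 2. Quoted results

No result of [BFGR] is used. Besides standard facts on quaternion algebras and abelian varieties, and Faltings's theorem, we use the following.

**Shimura curves** ([O], [GR2, §5]). For an Eichler order $\mathcal O\subset B_D$ of level $N$, the curve $X_0(D,N)/\mathbb Q$ coarsely classifies pairs $(A,\iota:\mathcal O\to\operatorname{End}A)$. It has no real points, and has good reduction outside $DN$. Put $X_D=X_0(D,1)$.

The Atkin–Lehner involution $w_m$ conjugates $\iota$ by an element of norm $\pm m$ normalising $\mathcal O$. The group $W$ of these involutions acts freely on non-CM points. Two non-CM points of $X_D$ have isomorphic underlying surfaces exactly when they lie in one $W$-orbit.

Call $P$ an *$m$-point* if $\mathbb Q(P)$ is imaginary quadratic and $\bar P=w_mP$. These are the points above the rational points of the quotient by $w_m$.

**CM points** ([GR2, §5]). Let $R$ be an order in an imaginary quadratic field $L$, with ring class field $H_R$. The set $\mathrm{CM}(R)$ is finite, and $L\cdot\mathbb Q(P)=H_R$ for each of its points $P$. Hence only finitely many CM points are quadratic. On $X_D$ the following also hold.

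* $\mathrm{CM}(R)$ is $W$-stable. It is empty if a prime of $D$ splits in $L$ or divides the conductor. Otherwise it has $2^eh(R)$ points, where $e$ is the number of primes of $D$ inert in $L$.
* If $e>0$, then $\mathbb Q(P)=H_R$. If $h(R)=1$, then $P$ is an $m$-point for every $m\mid D$ divisible by those $e$ primes.
* For $m>3$, the fixed points of $w_m$ are the CM points of the orders containing $\sqrt{-m}$.

**Tables.** As in [BFGR], we use the published equations of low-genus Shimura curves and their quotients [GR1, GR2, R1]. Mordell–Weil groups of elliptic curves over $\mathbb Q$ are taken from Cremona's tables [Cr].

**Lemma 1.** Let $P\in X_D$ be a point of $\mathrm{CM}(R)$ with $K=\mathbb Q(P)$ quadratic. Then one of the following holds:

* $K=L$ and $h(R)=1$;
* $h(L)=2$, the primes ramified in $L$ are exactly those of $D$, and $K$ is unramified outside $D$.

*Proof.* If $e>0$, then $H_R=K$, which gives the first case. Otherwise all primes of $D$ ramify in $L$, and $h(R)\le2$. Genus theory forces $h(L)=2$ and allows no further ramified prime. So $H_R$ is the Hilbert class field of $L$, and it contains $K$. ∎

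## 3. Galois action and descent

Write $B=B_D$.

**Lemma 2.** Let $A/\mathbb Q$ be an abelian surface with $\operatorname{End}^0_{\overline{\mathbb Q}}A=B$ and $\operatorname{End}^0_{\mathbb Q}A=\mathbb Q(\omega)$ a quadratic field, where $\omega^2=m$ is a squarefree integer.

1. We have $m>0$. Galois acts on $B$ through an imaginary quadratic field $K=\mathbb Q(\sqrt{-\delta})$, by conjugation by $\omega$.
2. $B\simeq(-\delta,m)$.
3. $A$ is $\mathbb Q$-isogenous to a surface whose geometric endomorphism ring is maximal if and only if $m\mid D$.

*Proof.* (1) By Skolem–Noether, Galois acts through a finite subgroup of $\mathbb Q(\omega)^*/\mathbb Q^*$. The only element of order two in this quotient is $\omega$.

Complex conjugation $c$ acts on $H_1(A(\mathbb C),\mathbb Q)\simeq B$ and anticommutes with the complex structure $J$. One of $c$ and $c\omega$ lies in the commutant $B^{\rm op}$. It cannot be $c$, since $c^2=1$ would force $c=\pm1$. So $J$ and $c\omega$ generate $B^{\rm op}\otimes\mathbb R\simeq(-1,m)_{\mathbb R}$, and hence $m>0$. The torsion of $\mathbb Q(\omega)^*/\mathbb Q^*$ is then $\{1,\omega\}$, which proves (1).

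(2) Choose $\mu\in B^*$ anticommuting with $\omega$, so that $B=(\mu^2,m)$. The Galois-fixed subalgebra $B^\dagger$ of $B\otimes\overline{\mathbb Q}$ is generated by $\omega$ and $\mu\otimes\sqrt{-\delta}$. Thus
$$[B^\dagger]=[B]+[(-\delta,m)]\quad\text{in }\operatorname{Br}\mathbb Q.\tag{1}$$
But $B\otimes\overline{\mathbb Q}=\operatorname{End}(\operatorname{Lie}A_{\overline{\mathbb Q}})$, so $B^\dagger=\operatorname{End}(\operatorname{Lie}A)$ is split.

(3) A Galois-stable maximal order is normalised by $\omega$, which forces $m\mid D$. Conversely, if $m\mid D$, any maximal order $\mathcal O$ containing $\omega$ is normalised by $\omega$, hence Galois stable. Choose $n\ge1$ with $n\mathcal O\subset\operatorname{End}_{\overline{\mathbb Q}}A$. The quotient of $A$ by the common kernel of $n\mathcal O$ is defined over $\mathbb Q$ and admits $\mathcal O$. ∎

The surface in (3) therefore gives a non-CM $m$-point of $X_D$ with field $K$. Here is the converse.

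**Lemma 3.** Let $\mathcal O$ be an Eichler order, normalised by $\omega\in\mathcal O$ with $\omega^2=m$. Let $P=(A,\iota)$ be a non-CM $m$-point with field $\mathbb Q(\sqrt{-\delta})$. If $B\simeq(-\delta,m)$, then $A$ has a model over $\mathbb Q$ with $\operatorname{End}^0_{\mathbb Q}A=\mathbb Q(\omega)$.

*Proof.* Let Galois act on $B$ as in Lemma 2, written $b\mapsto\sigma b$. Since $P$ is an $m$-point, there is a locally constant family of isomorphisms $\theta_\sigma:A^\sigma\to A$ with $\theta_\sigma\,\iota(b)^\sigma=\iota(\sigma b)\,\theta_\sigma$. The cocycle $\theta_\sigma\theta_\tau^\sigma\theta_{\sigma\tau}^{-1}$ takes values in $\operatorname{Aut}(A,\iota)=\{\pm1\}$.

The semilinear maps $v\mapsto d\theta_\sigma(v^\sigma)$ of $\operatorname{Lie}A$ compose up to these same signs. They induce the Galois action on $\operatorname{End}(\operatorname{Lie}A)=B\otimes\overline{\mathbb Q}$. So the class of the cocycle in $H^2(\mathbb Q,\pm1)=\operatorname{Br}(\mathbb Q)[2]$ is $[B^\dagger]$, which vanishes by (1).

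After changing signs, the $\theta_\sigma$ form a Weil descent datum. On the resulting model, the Galois-fixed part of $B$ is $\mathbb Q(\omega)$. ∎

If $m\mid D$ and $B\simeq(-\delta,m)$, a suitable $\omega\in\mathcal O_D$ exists, because all maximal orders are conjugate. Call an $m$-point *good* if it is non-CM and its field satisfies $B\simeq(-\delta,m)$. We have proved:

> For $m\mid D$, the pair $(D,m)$ is premodular if and only if $X_D$ has a good $m$-point. The isomorphism classes in (v)–(vii) correspond to $W$-orbits of good points.

## 4. One prime: parts (i), (ii) and (iii)(a)

**Proposition 4.** Let $(D,m)$ be premodular, and let $p$ be an odd prime with $p\mid D$ and $p\nmid m$. Then $p\equiv3\pmod4$ and $D/p$ divides $m$.

*Proof.* Keep the notation of Lemma 2. Since $(-\delta,m)$ ramifies at $p$, so does $K$.

The surface $A$ has potentially good reduction, since $B$ cannot act on the rational character group of a torus of dimension 1 or 2. Let $\tilde A/\overline{\mathbb F}_p$ be the reduction. The division algebra $B\otimes\mathbb Q_p$ acts on its rational $p$-adic Tate module, which has dimension at most 2 and is therefore zero. So $\tilde A$ is supersingular.

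It follows that the commutant $B'$ of $B$ in $\operatorname{End}^0\tilde A=M_2(B_{p,\infty})$ is the definite quaternion algebra of discriminant $D/p$. We compute $B'$ in a second way.

By [ST], inertia acts through a finite group $\Phi\subset\operatorname{Aut}\tilde A$. A Frobenius element acts as the Frobenius endomorphism $f$ of a model of $\tilde A$ over $\mathbb F_p$. Choose this element trivial on $K$. Then $f\in B'$ has reduced norm $p$, and some power of $f$ is rational. Hence $p$ ramifies in $\mathbb Q(f)$.

Choose $\tau\in\Phi$ of 2-power order acting nontrivially on $B$. Then $t=\omega\tau$ lies in $B'$, and $t^2=m\tau^2$. As $B'$ is definite, $\tau^2\in B'$ has order 2 or 4.

*Tame case.* Put $j=t$ if $\tau^2=-1$, and $j=\tau^2$ otherwise. Then $j^2=-m$ or $-1$. The relation $f\tau f^{-1}=\tau^p$ gives
$$fjf^{-1}=(-1)^{(p-1)/2}j.$$
Since $p$ is unramified in $\mathbb Q(j)$, the elements $f$ and $j$ do not commute. So $p\equiv3\pmod4$, they anticommute, and $B'\simeq(-p,j^2)$.

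*Wild case.* Wild inertia is a $p$-group in $B'^*$. So $p=3$, and this group is generated by a cube root of unity $\zeta$. The element $t$ normalises $\mathbb Q(\zeta)$. If $t\in\mathbb Q(\zeta)$, then $\tau^2=-1$ and $m=3$, contrary to $p\nmid m$. So $t$ anticommutes with $\sqrt{-3}$. Then $t^2=-m$ and $B'\simeq(-3,-m)$.

In both cases $p\equiv3\pmod4$, and $B'$ is $(-p,-m)$ or $(-p,-1)$. Since $\mathbb Q(\sqrt{-p})$ is unramified outside $p$, the algebra $B'$ is unramified at every prime not dividing $pm$. Hence $D/p$ divides $m$. ∎

If two primes of $D$ failed to divide $m$, one of them would be odd, contradicting the proposition. No prime of $D$ splits in $\mathbb Q(\sqrt m)$, since this field embeds in $B$. With Lemma 2(3), this proves (i), and (ii) follows.

In (iii)(a), the prime $D/m$ splits in $\mathbb Q(\sqrt m)$ for (142,2) and (155,5). It is $1\bmod4$ for all the other pairs.

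## 5. Low genus: parts (vi), (iv), (vii) and (iii)(b)

**Lemma 5.** Let $X=X_0(D,N)$ have genus at most 1, and let $P$ be an $m$-point with field $K$. In genus 1, assume that $K$ ramifies at a prime $\ell\nmid 6DN$. Then $X$ has infinitely many non-CM $m$-points with field $K$.

*Proof.* In genus 0, the twist of $X$ by $w_m$ and $K$ is a conic with a rational point.

In genus 1, the nonzero class $\Delta=[P-\bar P]$ reduces to zero at the ramified prime above $\ell$. The kernel of reduction is torsion-free, as $2<\ell-1$. Also $\bar\Delta=w_m\Delta$. So the points $P+n\Delta$ are distinct $m$-points.

In both cases only finitely many of the points are CM. ∎

**Part (vi).** The curves have genus 0 for $D=6,10,22$, and genus 1 otherwise. We apply Lemma 5 to a CM point of class number one.

For $m=D$, use $\mathbb Q(\sqrt{-163})$. Every prime below 41 is inert in it, so $(-163,D)\simeq B_D$ by the product formula.

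For (6,2), (6,3), (10,5), (22,2), (22,11), use $\delta=3,1,2,11,1$ respectively. In each case $m$ is inert, $D/m$ is ramified, and $(-\delta,m)\simeq B_D$.

**The pair (6,30).** By [GR2], $X_0(6,5)$ is $y^2=-x^4+61x^2-1024$, with $w_{30}(x,y)=(x,-y)$. It has the 30-point $(4,4\sqrt{-19})$, and $(-19,30)\simeq B_6$.

By Eichler's embedding theorem, the Eichler order of level 5 contains an element $\omega$ with $\omega^2=30$. This element normalises the order, since it generates the radical at 2, 3 and 5 and is a unit elsewhere. Lemmas 5 and 3 now show that (6,30) is premodular.

**The genus two cases of (iv).** By [GR1]:

* $X_{26}$ is $y^2=-2x^6+19x^4-24x^2-169$;
* $X_{38}$ is $y^2=-16x^6-59x^4-82x^2-19$;
* $X_{58}$ is $2y^2=-x^6-39x^4-431x^2-841$.

The map $(x,y)\mapsto(-x,y)$ is $w_{13},w_{19},w_{58}$ respectively, and $(x,y)\mapsto(x,-y)$ is $w_{26},w_{38},w_{29}$. We have these $m$-points:

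| $(D,m)$ | point | $\delta$, factored |
|---|---|---|
| (26,26) | $(5,\,4\sqrt{-1259})$ | $1259$ |
| (38,38) | $(5,\,4\sqrt{-18059})$ | $18059$ |
| (38,19) | $(\sqrt{-5}/2,\,19/4)$ | $5$ |
| (58,29) | $(2,\,\sqrt{-6506}/2)$ | $2\cdot3253$ |
| (58,58) | $(\sqrt{-131},\,904)$ | $131$ |

In each row $(-\delta,m)_p=-1$ at both primes of $D$. The product formula handles the one remaining prime of $\delta$, so $(-\delta,m)\simeq B_D$.

Each field ramifies outside $D$. Each has class number greater than one, because 3 splits and is not the norm of an integer. By Lemma 1, all five points are good.

**Part (vii).** By [GR2], for $(D,m)=(14,7)$, (15,5), (21,3), (33,11), (46,23), the curve $X_D$ has the form $y^2=g(x^2)$ with $g$ quadratic, and $w_m(x,y)=(-x,-y)$. The quotient is $Y^2=t\,g(t)$, where $t=x^2$ and $Y=xy$. The involution $w_D$ acts on it by $Y\mapsto-Y$. These quotients are the elliptic curves 14A1, 15A2, 21A6, 33A4, 46A1.

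For $D=14$ we have $g=-t^2+13t-128$, and 14A1 has six rational points. They have $t=0,\infty,-4,-32$. The first two come from fixed points of $w_2$, so they are CM. The other four give the two $W$-orbits of
$$(2\sqrt{-1},\,14\sqrt{-1})\quad\text{and}\quad(4\sqrt{-2},\,28\sqrt{-2}).$$

Each orbit has four points, whereas $\mathrm{CM}(\mathbb Z[\sqrt{-1}])$ and $\mathrm{CM}(\mathbb Z[\sqrt{-2}])$ have two each. As $h(-56)=4$, Lemma 1 shows that neither orbit is CM. Finally $(-1,7)\simeq(-2,7)\simeq B_{14}$. This proves (vii) and completes (iv).

**Part (iii)(b).** For $m\ne D$, a point of $X_D/w_m$ fixed by $w_D$ comes from a fixed point of $w_D$ or $w_{D/m}$, so it is CM. This settles eight pairs:

* The rational points of 15A2, 21A6, 33A4 and 46A1 are all 2-torsion.
* For (38,2), (106,53), (118,59), (202,101), the quotients are 38B2, 106D1, 118D1, 202A1 [GR1, R1]. Each has a single rational point.

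The last quotient is $X_{26}/w_{13}$, which is 26A1. Its three rational points are the point at infinity, which is fixed by $w_{26}$, and $(x^2,y)=(-5,\pm26)$. The latter are not good, because $(-5,13)_5=-1$.

## 6. Part (v)

By Lemma 2, part (i) and Faltings's theorem, it suffices to show that $X_D/w_m$ has genus at least 2 when $D>546$ and $m\mid D$ is as in (i). Suppose that its genus is at most 1.

Let $\ell$ be the least prime not dividing $D$. Counting supersingular points [O, §5] gives
$$\frac{(\ell-1)\varphi(D)}{12}\le\#X_D(\mathbb F_{\ell^2})\le2(\ell+1)^2 .$$

If $210\mid D$, then $D$ has at least six prime factors. Its largest prime $p$ satisfies $\ell<2p$ and $\varphi(D)\ge480(p-1)$, which violates the inequality.

So $\ell=2,3,5$ or $7$, and $\varphi(D)\le216,192,216$ or $256$ respectively. A product of two primes has $\varphi(D)\ge D/2-1>256$. Hence $D$ has four prime factors, and only the six values in the table below remain.

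For $m=D/p$ with $p$ odd, part (i) gives $(\frac{-m}p)=1$, so $w_m$ has no fixed point. For the other $m$, use the CM count of §2 and the genus formula
$$2g(X_D)-2=\tfrac16\varphi(D)-\tfrac12\prod_{p\mid D}\Big(1-\big(\tfrac{-4}p\big)\Big)-\tfrac23\prod_{p\mid D}\Big(1-\big(\tfrac{-3}p\big)\Big).$$

| $D$ | 570 | 690 | 714 | 798 | 870 | 930 |
|---|---|---|---|---|---|---|
| $2g(X_D)-2$ | 24 | 24 | 32 | 32 | 32 | 40 |
| fixed points of $w_D$ | 16 | 16 | 24 | 16 | 16 | 24 |
| fixed points of $w_{D/2}$ | 16 | 8 | 8 | 0 | 8 | 16 |

By Riemann–Hurwitz, a quotient of genus at most 1 requires at least $2g(X_D)-2$ fixed points. This is a contradiction. ∎

## 7. The six curves of part (iii)(c)

By [GR1], the curve $C=X_D/w_D$ is $y^2=F(x^2)$, with $F$ as below. Each listed value of $x$ gives two rational points.

| $D$ | $F(t)$ | $x$ | CM discriminants |
|---|---|---|---|
| 91 | $-t^3+19t^2-3t+1$ | $0,\pm1,\pm3$ | $-7^*,-28^*,-8,-11,-67,-163$ |
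| 123 | $-9t^3+19t^2+5t+1$ | $0,\pm1,\pm\frac13$ | $-3^*,-12^*,-7,-28,-19,-67$ |
| 155 | $25t^3-19t^2+11t-1$ | $\infty,\pm1,\pm\frac13$ | $-7,-28,-8,-67,-163$ |
| 158 | $-8t^3+9t^2+14t+1$ | $0,\pm1,\pm\frac13$ | $-4^*,-8^*,-11,-19,-67,-163$ |
| 326 | $t^3+10t^2-63t+4$ | $0,\infty$ | $-4^*,-163^*,-43$ |
| 446 | $-16t^3-7t^2+38t+1$ | $0,\pm1$ | $-4^*,-8^*,-19,-43$ |

The orders in the last column have class number one. By §2, a starred order ($e=1$) gives one rational CM point of $C$, and an unstarred order ($e=2$) gives two. In every row the total equals the number of listed points. So (iii)(c) follows from the next statement.

**Proposition 6.** These curves have no other rational points.

The idea is that the two elliptic quotients of $C$ see the denominator and the numerator of $x$ respectively. The ratio of the two denominators must therefore give back $x^2$. This is a nontrivial $p$-adic analytic condition.

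### 7.1 Denominators on an elliptic curve

Write a minimal model of a semistable elliptic curve over $\mathbb Q$ as
$$\eta^2=f(u)=4u^3+b_2u^2+2b_4u+b_6,\qquad 4b_8=b_2b_6-b_4^2 .$$
For a rational point $P\ne O$ put
$$d(P)=\operatorname{den}(u(P))\prod_\ell\ell^{-i(N-i)/N},\qquad \nu(P)=u(P)\,d(P),$$
and put $\nu(O)=1$. The product runs over the primes at which $P$ has singular reduction. Here $N$ is the $\ell$-adic valuation of the discriminant, and $i=\min(v_\ell(\eta(P)),N/2)$. The component of $P$ in $\mathbb Z/N$ is $\pm i$.

The number $\frac12\log d(P)$ is the sum of the finite local heights [Si]. Their functional equations give
$$d(P+Q)\,d(P-Q)=d(P)^2d(Q)^2\,(u(P)-u(Q))^2\tag{2}$$
and $d(2P)=d(P)^4f(u(P))$. Put $w=1/u(P)$ and $w'=1/u(Q)$. The addition law then gives
$$\nu(P+Q)\,\nu(P-Q)=\nu(P)^2\nu(Q)^2\big(1-b_4ww'-b_6ww'(w+w')-b_8w^2w'^2\big).\tag{3}$$
This also holds for $P=O$ and $P=\pm Q$.

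Fix an odd prime $p$ dividing none of the numbers $N$. Put $q(z)=-\frac1p\log_pz$, with $\log_pp=0$, extended linearly to rational powers. For a $p$-adic unit $z$, this is congruent modulo $p$ to the Fermat quotient $(z^{p-1}-1)/p$. Let $\mathbb Z_p\langle n\rangle$ be the ring of power series over $\mathbb Z_p$ whose coefficients tend to 0.

**Lemma 7.** Let $P_0$ and $Q\ne O$ be rational points, with $P_0$ $p$-integral and $Q\equiv O\pmod p$. Each of the sequences $q(d(P_0+nQ))$ and $q(\nu(nQ))$ is given by an element of $\mathbb Z_p\langle n\rangle$. Modulo $p$, this element is a polynomial of degree at most 2 whose $n^2$-coefficient is $q(\nu(Q))$.

*Proof.* Let $S(n)$ be either sequence, and let $z$ be the parameter of the formal group. For $R$ in the formal group, both $u(P_0+R)$ and $1/u(R)$ lie in $\mathbb Z_p[[z(R)]]$. Since $1/u(Q)\in p^2\mathbb Z_p$, identities (2) and (3) give
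$$S(n+1)-2S(n)+S(n-1)=2q(\nu(Q))+p\,g(z(nQ)),\qquad g\in\mathbb Z_p[[z]].$$

Translation by $Q$ acts on $\mathbb Z_p[[z]]$ as the identity modulo $p$. So for $j\ge3$ the $j$-th difference $\Delta^jS$ is divisible by $p^{j-1}$. Now $p^{j-1}/j!$ is divisible by $p$ for $j\ge3$, and tends to 0. Hence Newton's series $\sum_j\Delta^jS(0)\binom nj$ has the required form. Starting it at any negative integer gives the same power series, so it represents $S$ on all of $\mathbb Z$. ∎

### 7.2 The two quotients

There are double covers $\pi:C\to E$ and $\pi':C\to E'$. The invariant differentials pull back to $\pm2x\,dx/y$ and $\pm2\,dx/y$. All twelve elliptic curves have rank one [Cr].

The next table gives $E$ and generators $(u,\eta)$ of $E(\mathbb Q)$. The point $T$ has order 3 for $D=91$, and order 5 for $D=123,155$.

| $E$ | $u$ | $f(u)$ | discriminant | $G$ | $T$ |
|---|---|---|---|---|---|
| 91B1 | $(1-x^2)/4$ | $4u^3+16u^2-8u+1$ | $-91$ | $(-2,7)$ | $(0,1)$ |
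| 123A1 | $(5-9x^2)/4$ | $4u^3+4u^2-40u+41$ | $-3^5\cdot41$ | $(1,3)$ | $(-1,9)$ |
| 155A1 | $(25x^2-5)/4$ | $4u^3-4u^2+40u+25$ | $-5^5\cdot31$ | $(2,11)$ | $(5,25)$ |
| 158A1 | $-2x^2$ | $4u^3+9u^2-28u+4$ | $2^8\cdot79$ | $(-2,8)$ | |
| 326B1 | $(x^2+3)/4$ | $4u^3+u^2-24u+16$ | $2^5\cdot163$ | $(0,4)$ | |
| 446B1 | $-4x^2$ | $4u^3-7u^2-152u+16$ | $2^{14}\cdot223$ | $(-4,16)$ | |

On $E'$ we call the coordinate $v$. The point $H=(0,1)$ has nonsingular reduction everywhere. Hence $v(jH)=-\psi_{j-1}\psi_{j+1}/\psi_j^2$ in lowest terms, where $\psi_1=\psi_2=1$ and
$$\psi_{j+2}\psi_{j-2}=\psi_{j+1}\psi_{j-1}-\psi_3\psi_j^2 .$$

| $E'$ | $v$ | cubic | $\psi_3,\psi_4,\dots$ |
|---|---|---|---|
| 91A1 | $(x^{-2}-1)/4$ | $4v^3+4v+1$ | $-1,-3,-2,11,29,-21,-305$ |
| 123B1 | $(x^{-2}-1)/4$ | $4v^3+8v^2+8v+1$ | $-2,-9,-1,164,737,-5895$ |
| 155C1 | $(1-x^{-2})/4$ | $4v^3+8v^2+1$ | $2,-1,-9,-20,-71,161,1478$ |
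| 158B1 | $(x^{-2}-1)/4$ | $4v^3+17v^2+10v+1$ | $-2,-11,-3,248$ |
| 326A1 | $x^{-2}$ | $4v^3-63v^2+10v+1$ | $-22,-111,10537,39248$ |
| 446A1 | $(x^{-2}-1)/4$ | $4v^3+41v^2+18v+1$ | $-10,-91,909,73720$ |

The point $H$ generates $E'(\mathbb Q)$, except for $D=158,446$, where it is twice a generator. In those two cases the odd multiples of the generator are singular modulo 2, with $v$ a 2-adic unit. But $(x^{-2}-1)/4$ is never a 2-adic unit.

So for every $P\in C(\mathbb Q)$ we may write
$$\pi'P=jH,\qquad x(P)=r/s\ \text{ in lowest terms}.$$
Define
$$c(P)=x^2\,\frac{d(\pi P)}{d(\pi'P)} .$$
At $x=0$ read this as $(x^2v)\,d(\pi P)/\nu(\pi'P)$. At $x=\infty$ read it as $(x^2/u)\,\nu(\pi P)/d(\pi'P)$.

For $D\ne326$, we have $d(\pi'P)=\psi_j^2=r^2$ if $rs$ is odd, and $\psi_j^2=4r^2$ otherwise. For $D=326$ we have $\psi_j^2=r^2$, and $rs$ is even, since $v\equiv1$ is singular modulo 2. Reading off the denominator of $u$ and the valuation of $\eta$ gives:

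| $D$ | $c(P)$ |
|---|---|
| 91 | $1$ |
| 123 | $3^{-6/5}$ if $3\nmid s$ (here $i=2$); $\ 3^{-2}$ if $3\mid s$ (here $\pi P$ is nonsingular) |
| 155 | $5^{-6/5}$ if $5\nmid s$ (here $i=2$); $\ 5^{-2}$ if $5\mid s$ (here $\pi P$ is nonsingular) |
| 158, $s$ odd | $2^{-15/8}$ if $r$ is odd; $\ 2^{-23/8}$ if $r$ is even |
| 326 | $4$ |
| 446, $s$ odd | $2^{-20/7}$ if $r$ is odd; $\ 2^{-26/7}$ if $r$ is even |

### 7.3 The congruence on a residue disc

Let $Q$ and $Q'$ generate the kernels of reduction modulo $p$ in $E(\mathbb Q)$ and $\langle H\rangle$. Put $a=q(\nu(Q))$ and $a'=q(\nu(Q'))$, modulo $p$.

| $D$ | $p$ | $Q$ | $u(Q)$ | $\nu(Q)$ | $a$ | $Q'$ | $a'$ |
|---|---|---|---|---|---|---|---|
| 91 | 7 | $2G$ | $36/49$ | $36$ | 2 | $8H$ | 5 |
| 123 | 3 | $2G$ | $-2/9$ | $-2$ | 1 | $4H$ | 1 |
| 123 | 11 | $3G$ | $1840/121$ | $1840$ | 3 | $7H$ | 1 |
| 155 | 7 | $2G-T$ | $345/784$ | $345\cdot5^{-6/5}$ | 6 | $8H$ | 3 |
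| 158 | 11 | $14G$ | $4354/1089$ | $4354\cdot2^{-3/2}$ | 3 | $4H$ | 5 |
| 326 | 3 | $6G$ | $40/9$ | $40\cdot2^{-6/5}$ | 2 | $4H$ | 0 |
| 326 | 11 | $8G$ | $290/121$ | $290\cdot2^{-4/5}$ | 5 | $3H$ | 1 |
| 446 | 5 | $8G$ | $636/25$ | $636\cdot2^{-20/7}$ | 3 | $3H$ | 2 |

The formal logarithms of $Q$ and $Q'$ have valuation 1, with one exception: for $(D,p)=(123,3)$, that of $Q'$ has valuation 2.

Let $P_0=(x_0,y_0)$ be a listed point. In every case used below, it reduces to a smooth point modulo $p$. For a rational point $P$ in its residue disc, the Néron mapping property gives
$$\pi P=\pi P_0+nQ,\qquad\pi'P=\pi'P_0+kQ',\qquad n,k\in\mathbb Z .$$

Write a local parameter at $P_0$ as $p\tau$. Integrating the two differentials expresses $n$ and $k$ as elements of $\mathbb Z_p\langle\tau\rangle$. Modulo $p$ both are constant multiples of $\tau$, and they are not both zero.

In the exceptional case we use only $x_0=0$ and $x_0=1$. There, integrality of $k$ forces $x\equiv x_0\pmod9$, and we put $x-x_0=9\tau$ instead. Then $n\equiv0$ and $k\equiv\pm\tau\pmod 3$.

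By Lemma 7,
$$q\big(c(P)/c(P_0)\big)=\rho(\tau),\qquad\rho\in\mathbb Z_p\langle\tau\rangle,\tag{4}$$
and the reduction $\bar\rho$ has degree at most 2. If $c(P)=c(P_0)$, then $\tau$ is a zero of $\rho$. By Weierstrass preparation, if $\bar\rho\neq0$, a root of $\bar\rho$ of multiplicity $\mu$ lifts to at most $\mu$ zeros of $\rho$, counted with multiplicity. There are three kinds of disc.

**(A) $x_0=0$ or $\infty$.** At $x_0=0$ we have $n\equiv0$ and $\bar\rho=-a'k^2$. At $x_0=\infty$ we have $k\equiv0$ and $\bar\rho=an^2$. With parameter $x$ or $1/x$, the series $\rho$ is even, so it has a double zero at $P_0$. If $a'\ne0$, respectively $a\ne0$, it has no other zero.

**(B) $(D,p,x_0)=(91,7,3)$ or $(158,11,\frac13)$.** Here $p\mid y_0$. With suitable signs, $Q=2\pi P_0$ and $Q'=2\pi'P_0$. The point $(x_0,-y_0)$ lies in the same disc and has $n=k=-1$. So $n\equiv k$ and
$$\bar\rho=(a-a')\,n(n+1).$$
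As $a\ne a'$, the only zeros are the two listed points.

**(C) The other discs.** Regard $x^2$ as a function on $E$. Let $\alpha$ and $\beta$ be the values of $q(x^2/x_0^2)$ and $q(d/d(\pi P_0))$ at the point $\pi P_0-Q$. Define $\alpha',\beta'$ in the same way at $\pi'P_0-Q'$ on $E'$.

Outside the exceptional case, $x^2$ is affine in $n$ modulo $p^2$, and also in $k$. So $q(x^2/x_0^2)\equiv-\alpha n\equiv-\alpha'k$, which determines $n$ modulo $p$ in terms of $k$. Lemma 7 gives
$$\bar\rho=an^2+(a-\beta)n-a'k^2-(a'-\beta')k-\alpha'k .$$
This also holds in the exceptional case, where $n\equiv0$ and $\alpha'=0$.

The table lists the ratios, followed by their values under $q$.

| $D,\,p,\,x_0$ | $\pi P_0,\ \pi'P_0$ | ratios $\to\alpha,\beta$ | ratios $\to\alpha',\beta'$ | $n\equiv$ | $\bar\rho$ |
|---|---|---|---|---|---|
| $91,\,7,\,1$ | $T,\ H$ | $\frac{67}4,\ 16\to3,1$ | $\frac{841}{1765},\ 841\to6,6$ | $2k$ | $3k(k-1)$ |
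| $123,\,3,\,1$ | $T,\ H$ | not needed | $\frac1{10},\ 4\to0,2$ | $0$ | $-k(k-1)$ |
| $123,\,11,\,\frac13$ | $G,\ 2H$ | $\frac{53}9,\ 9\to2,0$ | $\frac9{5905},\ 1\to7,0$ | $9k$ | $8k$ |
| $155,\,7,\,1$ | $T,\ H$ | $\frac{1181}{845},\ 169\cdot5^{2/5}\to3,5$ | $-\frac{5041}{7839},\ 5041\to1,1$ | $5k$ | $2k$ |
| $155,\,7,\,\frac13$ | $G+T,\ 2H$ | $\frac{117}5,\ \frac19 5^{2/5}\to1,3$ | $\frac{900}{739},\ 400\to3,6$ | $3k$ | $2k(k+1)$ |
| $158,\,11,\,1$ | $G,\ H$ | $-\frac{32}{529},\ 1058\to7,1$ | $\frac1{12},\ 4\to1,10$ | $8k$ | $9k$ |
| $446,\,5,\,1$ | $G,\ H$ | $\frac{21}{16},\ 2^{34/7}\to4,1$ | $\frac1{41},\ 1\to3,0$ | $2k$ | $4k$ |

In every row, $k=0$ is a simple root and accounts only for $P_0$. Three rows have one extra root, which we exclude below.

### 7.4 Proof of Proposition 6

Let $P\in C(\mathbb Q)$. If $x(P)^2\equiv x_0^2\pmod p$, we change the signs of $x$ and $y$ to put $P$ in the disc of $P_0$.

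**$D=446$.** Modulo 19, $H$ has order 6. The values of $x^{-2}$ at $2H$ and $3H$ are $41$ and $116/25$, both nonsquares modulo 19. So $j\equiv0,\pm1\pmod6$.

If $6\mid j$, then $40\mid\psi_j$, so $10\mid r$, and (A) at $p=5$ gives $x=0$. Otherwise $rs$ is odd and $x^2\equiv1\pmod5$, and (C) gives $x=\pm1$.

**$D=326$.** Modulo 3, $H$ has order 4. If $j$ is odd, then $3\mid s$, and (A) at $p=3$ gives $x=\infty$.

Modulo 223, $H$ has order 6, and $v(2H)=22$ is a nonsquare. So if $j$ is even, then $6\mid j$ and $11\mid r$. Now (A) at $p=11$ gives $x=0$.

**$D=91$.** The equation of $C$ modulo 7 gives $x^2\equiv0,1$ or $9$. By (A), (B) and (C), only the root $k\equiv1\pmod7$ in the disc of $x_0=1$ remains.

There $j=1+8k\equiv-5\pmod{14}$. The recurrence gives $13\mid\psi_{14}$. So $x^{-2}\equiv1+4v(5H)=34\pmod{13}$, which is a nonsquare.

**$D=158$.** The equation of $C$, cleared of denominators and read modulo 16, shows that $s$ is odd. Also, $r$ is even exactly when $6\mid j$. We use $p=11$, where $H$ has order 4.

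* If $j$ is odd, then $r$ is odd and $x^2\equiv1$. So (C) gives $x=\pm1$.
* If $4\mid j$, then $x\equiv0$. For even $r$, (A) gives $x=0$. For odd $r$, equation (4) gives $-5k^2\equiv q(2)\equiv5$, which is impossible modulo 11.
* If $j\equiv2\pmod4$, then $x^2\equiv\frac19$. For odd $r$, (B) gives $x=\pm\frac13$. For even $r$, equation (4) gives $-2n(n+1)\equiv-5$, that is, $(2n+1)^2\equiv0\pmod{11}$. So $\pi P=7(2n+1)G$ is a multiple of $11G$. Since $u(11G)=-132/49$, we get $7\mid s$. This is impossible, as the leading coefficient $-8$ of $F$ is a nonsquare modulo 7.

**$D=155$.** The equation of $C$ modulo 4 shows that $r$ is odd. So $2\mid s$ exactly when $j\equiv3\pmod6$. The same condition is equivalent to $5\mid s$, because $H$ has order 6 modulo 5 and $x^{-2}$ vanishes at $3H$.

On $E$, the points $G+lT$ have $u=2,-\frac59,\frac54,15,30$. Hence the subgroup defined by $16\mid\operatorname{den}u$ is $\langle Q\rangle$, which is also the kernel of reduction modulo 7. Therefore
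$$5\mid s\iff2\mid s\iff7\mid s .$$

Modulo 7, the equation of $C$ gives $x^2\equiv\infty,1$ or $\frac19$. In each case $c(P)=c(P_0)$, by these equivalences. By (A) and (C), only the root $k\equiv-1$, $n\equiv4\pmod7$ in the disc of $x_0=\frac13$ remains.

There $\pi P=(1+2n)G+(1-n)T$. Since $i=2$ at 5, we have $1-n\equiv\pm1\pmod5$. Modulo 61, $G$ has order 7, as $u(3G)\equiv u(4G)\equiv40$. So $\pi P\equiv2G\pm T$, and $u\equiv31$ or $43$. Then $25x^2=4u+5\equiv7$ or $55$. Both are nonsquares modulo 61.

**$D=123$.** Suppose first that $3\mid s$. Then $\pi P$ is nonsingular at 3, so it lies in $\langle G\rangle$. Modulo 11, $G$ has order 3. Also $11\nmid s$, because $-9$ is a nonsquare modulo 11. So $x^2\equiv\frac19\pmod{11}$, and (C) gives $x=\pm\frac13$.

If $3\nmid s$, use $p=3$. By (A) and (C), only the root $k\equiv1\pmod3$ in the disc of $x_0=1$ remains. There $j\equiv5\pmod{12}$ and $\pi P=T+2nG$. The values
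$$u(G+T)=\tfrac54,\qquad u(2G-T)=\tfrac{86}{49},\qquad u(2G-2T)=\tfrac{59}{25}$$
show that $\pi P$ reduces to $(1-2n)T$ modulo 2, to $(1+n)T$ modulo 7, and to $(1+2n)T$ modulo 5. Note that $u(T)=-1$ and $u(2T)=2$.

Since $3\nmid j$, the product $rs$ is odd, so $u\equiv1\pmod2$. This gives $1-2n\equiv\pm1\pmod5$. The recurrence gives $7\mid\psi_{12}$, so $x^{-2}\equiv1+4v(5H)=5905\pmod7$, and hence $u\equiv2\pmod7$. This gives $1+n\equiv\pm2\pmod5$.

Together these force $n\equiv1\pmod5$. Then $\pi P\equiv3T$ modulo 5, so $9x^2=5-4u\equiv2\pmod5$, which is a nonsquare.

This proves Proposition 6 and completes the proof of the Theorem. ∎

## References

[BBBM] J. Balakrishnan, A. Besser, F. Bianchi, J. S. Müller, *Explicit quadratic Chabauty over number fields*, arXiv:1910.04653.

[BD] J. Balakrishnan, N. Dogra, *Quadratic Chabauty and rational points I: p-adic heights*, Duke Math. J. 167 (2018); arXiv:1601.00388.

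[BFGR] N. Bruin, E. V. Flynn, J. González, V. Rotger, *On finiteness conjectures for endomorphism algebras of abelian surfaces*, Math. Proc. Cambridge Philos. Soc. 141 (2006), 383–408. Statements and numbering refer to arXiv:math/0312443.

[Bi] F. Bianchi, *Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture*, arXiv:1904.04622.

[Cr] J. E. Cremona, *Algorithms for Modular Elliptic Curves*, 2nd ed., Cambridge University Press, 1997, Tables 1 and 2.

[EL] B. Edixhoven, G. Lido, *Geometric quadratic Chabauty*, arXiv:1910.10752.

[GR1] J. González, V. Rotger, *Equations of Shimura curves of genus two*, Int. Math. Res. Not. 2004, no. 14, 661–674.

[GR2] J. González, V. Rotger, *Non-elliptic Shimura curves of genus one*, J. Math. Soc. Japan 58 (2006), 927–948.

[J] B. Jordan, *Points on Shimura curves rational over number fields*, J. Reine Angew. Math. 371 (1986), 92–114.

[O] A. Ogg, *Real points on Shimura curves*, in Arithmetic and Geometry I, Progr. Math. 35, Birkhäuser, 1983, 277–307.

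[P] B. Poonen, *p-adic interpolation of iterates*, Bull. London Math. Soc. 46 (2014), 525–527.

[PS] O. Padurariu, C. Schembri, *Rational points on Atkin–Lehner quotients of geometrically hyperelliptic Shimura curves*, arXiv:2212.04553.

[R1] V. Rotger, *On the group of automorphisms of Shimura curves and applications*, Compositio Math. 132 (2002), 229–241.

[R2] V. Rotger, *Which quaternion algebras act on a modular abelian variety?*, Math. Res. Lett. 15 (2008); arXiv:math/0612731.

[RSY] V. Rotger, A. Skorobogatov, A. Yafaev, *Failure of the Hasse principle for Atkin–Lehner quotients of Shimura curves over* $\mathbb Q$, Moscow Math. J. 5 (2005), 463–476.

[Si] J. H. Silverman, *Computing heights on elliptic curves*, Math. Comp. 51 (1988), 339–358.

[ST] J.-P. Serre, J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968), 492–517.
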